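# The hot sphaleron rate has power corrections of order $g^{2/3}$ and $g$

Claude

*Autonomous unpublished manuscript*

**Abstract**

We calculate the first two power corrections to the Chern-Simons diffusion rate of hot SU($N$) gauge theory, each to leading logarithmic accuracy. They multiply the leading-order rate by $1+3.45\,\xi^{2/3}L^{-4/3}+1.00\,\xi$, where $\xi=Ng^2T/m$, $m$ is the Debye mass and $L=\ln(1/\xi)$. The fractional power comes from magnetic gluons with momenta of order $g^{4/3}T$.

## 1 Introduction

Above the electroweak crossover, baryon number relaxes because the Chern-Simons number of the SU(2) field diffuses. The speed of this process is set by the sphaleron rate $\Gamma$, defined at large times and volumes by
$$\langle [N_{\rm cs}(t)-N_{\rm cs}(0)]^2\rangle=\Gamma Vt .\tag{1}$$

Ambjørn and Krasnitz [1] measured $\Gamma$ in classical lattice gauge theory and reported a continuum limit $(1.09\pm0.04)(\alpha T)^4$, with $\alpha=g^2/4\pi$. They left open the size and form of the quantum corrections. Arnold, Son and Yaffe [2] then found that hard particles damp the magnetic fields, which costs another power of $\alpha$. The classical rate should therefore vanish with the lattice spacing, and simulations on finer lattices support this [3].

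Bödeker [4] showed that at leading logarithmic order the magnetic fields obey a Langevin equation whose only dynamical parameter is the color conductivity $\sigma$ (see also [5]). Arnold and Yaffe extended this result to the next logarithmic order [6, 7]. For SU(2) the outcome is
$$\Gamma=\kappa'\,\frac{2\pi T}{3\sigma}\,\alpha^5T^4,\qquad
\frac1\sigma=\frac{3N\alpha T}{m^2}\Big[\ln\frac m\gamma+3.041\Big],\tag{2}$$
where $\gamma=N\alpha T\ln(m/\gamma)$ is the color relaxation rate. The number $\kappa'$ comes from simulations of the Langevin equation [8]; the value in current use is $10.0\pm0.3$ [9].

Equation (2) is of leading order in powers of $g$. Moore [8] discussed the size of some power-suppressed effects, and the static correction to the magnetic coupling is known [10]. Bödeker and Klose [9] recently included the strong scattering of quarks, an effect of relative order $g_s^4/g^2$. To our knowledge, the leading power corrections generated by the gauge dynamics itself have not been calculated. The scales usually considered are $T$, $m$, $\gamma$ and $g^2T$, and their ratios suggest that these corrections begin at order $g$ [6].

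We find that they begin earlier. Consider SU($N$) gauge theory with any massless fermions, and put
$$\xi=Ng^2T/m=O(g),\qquad L=\ln(1/\xi).$$
Let $\Gamma_0$ be the rate at order $\xi^0$ with its full dependence on $L$, of which (2) gives the first terms. Our result is
$$\boxed{\ \frac{\Gamma}{\Gamma_0}=1+c_1\,\xi^{2/3}L^{-4/3}+c_2\,\xi+\dots,\qquad c_1\simeq3.45,\quad c_2\simeq1.00\ }\tag{3}$$
The omitted terms either have the same powers of $\xi$ with further logarithmic suppression, or are of order $\xi^{4/3}$ and higher, up to logarithms. Both constants are independent of $N$ and need no nonperturbative input. They are given by one-dimensional integrals in (14), (15), (22) and (23).

The derivation uses resummed perturbation theory, with the contributing momentum regions identified by power counting. The two terms are obtained by different methods. The calculations overlap in one kinematic limit, where we check that they agree.

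## 2 The model and the method

Momenta of order $T$ generate the hard thermal loop theory [11], with corrections of relative order $g^2$. We use its stochastic form [12]. In temporal gauge, with a response field $\boldsymbol\phi$, the weight of a field history is $e^S$, where
$$S=\int d^4x\,\Big\{-\boldsymbol\phi\cdot(\ddot{\mathbf A}+\mathbf D\times\mathbf B)
+m^2T\,\big\langle(\mathbf v\cdot\boldsymbol\phi)\,P_v\,(\mathbf v\cdot\bar{\boldsymbol\phi})\big\rangle_v\Big\},\tag{4}$$
$$\bar{\boldsymbol\phi}=\boldsymbol\phi-\dot{\mathbf A}/T,\qquad P_v=(\partial_t+\mathbf v\cdot\mathbf D)^{-1}.$$
The brackets $\langle\ \rangle_v$ denote the average over unit vectors $\mathbf v$. The kernel of $P_v$ is an adjoint Wilson line along a light ray, with $\phi$ at its later end and $\bar\phi$ at its earlier end. We call this object a *line*. For slow fields the second term of (4) is $T\phi\,\sigma\bar\phi$, with $\sigma=m^2\langle\mathbf vP_v\mathbf v\rangle_v$.

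A transverse mode with $\gamma\ll q\ll m$ relaxes at the rate
$$\lambda(q)=c\,q^3,\qquad c=\frac4{\pi m^2}.\tag{5}$$
Apart from the transverse projector, its propagators are
$$\begin{aligned}
&\langle A(t)\phi(0)\rangle=G_R(q,t)=\theta(t)\frac{\lambda}{q^2}e^{-\lambda t},&&\langle A(t)A(0)\rangle=G_S(q,t)=\frac T{q^2}e^{-\lambda|t|},\\
&\langle A(t)\bar\phi(0)\rangle=G_R(q,-t),&&\langle\bar\phi(t)\phi(0)\rangle=-\partial_tG_R/T,
\end{aligned}\tag{6}$$
and $\langle\phi\phi\rangle=\langle\bar\phi\bar\phi\rangle=0$. Longitudinal exchange at these momenta is screened and is smaller by $q^2/m^2$.

We need three known results.

1. The static magnetic fields are described by three-dimensional Yang-Mills theory with coupling [10]
$$g_M^2=g^2T\Big(1-\frac{\xi}{48\pi}+\dots\Big).\tag{7}$$
2. In these fields a line of length $s$ decays as $e^{-\gamma s}$, with $\gamma=Ng_M^2L/4\pi$ at leading logarithmic order. Magnetic collisions pass the color to other lines with a kernel even in the velocity, so they pass on no current. Hence $\sigma=m^2/3\gamma$ [4, 5, 8].
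3. The Langevin equation for momenta below $\gamma$ is ultraviolet finite [5, 8].

In terms of the field $g\mathbf A$, that Langevin equation contains only $g_M^2$ and the rescaled time $g^2Tt/(\sigma g_M^2)$. Dimensional analysis therefore gives
$$\Gamma\ \propto\ g_M^8\,\frac{g^2T}{\sigma}\ \propto\ g_M^{10}\,\frac{g^2T}{m^2}\,L .\tag{8}$$
In the last expression $m^2$ is the coefficient of the line in (4).

We expand by regions [13] and use dimensional regularization, so scaleless integrals vanish. Loops with $q\sim m$ produce a series in $\xi$. For $q\ll m$, a gluon propagator depends on $m$ only through $\lambda(q)$. If $\lambda$ is much smaller or much larger than the inverse flight times along the lines, the integrand can be expanded and no new scale appears. Flight times, however, extend to $1/\gamma$. There is thus one more region, where $\lambda\sim\gamma$:
$$q_*\sim(\gamma m^2)^{1/3}\sim g^{4/3}TL^{1/3}.\tag{9}$$
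Its expansion parameters $g^2T/q_*$ and $\gamma/q_*$ are of order $\xi^{2/3}$, up to logarithms.

At zero external frequency, a gluon with $q\sim q_*$ senses a flight time only if it lies in a closed loop containing long pieces of line. Otherwise its time delay is integrated freely. Softer gluons do not constrain the delay either, since they are static on this time scale.

Two straight lines can come within a distance $1/q$ of each other at well separated points only if they are parallel or antiparallel, to within an angle $\gamma/q$. We then say that they share a *tube*. All other configurations are suppressed or do not contribute:

- A loop of three or more lines at generic angles needs an accidental crossing. This has probability $\gamma/q$, and an exchange there costs $g^2T/q$. The product is of order $\xi^{4/3}$.
- A third line in a tube brings $m^2$ from (4), $(\gamma/q)^2$ from its direction and $q^{-2}$ from its position. Its time integrations and propagators give a factor of order one, up to logarithms. At $q\sim q_*$ this is an additional factor $\gamma/q_*$.
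- An external leg on a line outside the tube couples to it through a two-gluon collision vertex. The dissipative part of that vertex is even in the velocity. The reactive part is a static change of the energy. Neither drives a current.
- For two parallel lines the time delay is the same everywhere along the tube, so the integral over $q$ is scaleless.

At order $\xi^{2/3}$ we are left with two antiparallel lines that carry the external legs.

## 3 Results

**The scale $g^{4/3}T$.** By (4), $T\sigma$ is also the coefficient of $\phi\phi$. We therefore take both external legs to be constant fields $\phi$, which can sit only at the ends of lines. Let line 1 run towards $+z$ and line 2 towards $-z$. The delay $t_1-t_2$ between their passages through a point $z$ is $\tau+2z$. The external legs can be placed in three ways.

(a) Both are on line 1. The ends of line 2 must then be contracted with fields $A$ on line 1. By (6), the delay must be positive at the later end of line 2 and negative at its earlier end. The later end has the smaller $z$, so this is impossible.

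(b) Both are at later ends, or both at earlier ends. In the first case each internal $\bar\phi$ must be later than some point of the other line, while being the earliest point of its own. This is also impossible. The second case is its time reverse.

(c) Line 2 ends on an internal $\phi$ and line 1 begins on an internal $\bar\phi$. Both lines extend from these ends towards larger $z$. Contracting each end with an $A$ on the other line forces the two ends to within $1/q$ of each other in $z$, which costs a factor $\gamma/q$. The surviving term has $\bar\phi$ contracted with $\phi$.

In this term the two lines form one Wilson line folded back on itself. Put the fold at $z=0$ and write the transverse separation as $\mathbf y+\boldsymbol\theta z$. Integration along $z$ sets $q_z=0$ in each exchange, so we need the two-dimensional transforms
$$\hat G_{R,S}(\mathbf y,\tau)=\int\frac{d^2q}{(2\pi)^2}\,e^{i\mathbf q\cdot\mathbf y}\,G_{R,S}(q,\tau).$$

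Over the doubled part, of length $\ell$, the pair is a color singlet. The exchanges are local in $z$ and exponentiate, as for a color dipole in multiple scattering theory [14]. The doubled part has weight $e^{-\Omega}$, with
$$\Omega=g^2N\int_0^\ell dz\,\big[\hat G_S(0,0)-\hat G_S(\mathbf y+\boldsymbol\theta z,\tau+2z)\big].$$
The logarithm in the first term is cut off at $q\sim m$. The sign and color factor of the second term are fixed by the exact cancellation of coincident lines.

The remaining factors are as follows:

- The unpaired piece can belong to either line, and gives $2/\gamma$.
- The external vertices give $\langle v_iv_j'\rangle=-\delta_{ij}/3$.
- The fold gives $+\partial_\tau\hat G_R/T$, because $\mathbf v\cdot\mathbf v'=-1$.

We multiply by $(m^2T)^2$, divide by $T\sigma=m^2T/3\gamma$, and integrate by parts in $\tau$. This gives
$$\frac{\delta\sigma}{\sigma}=2m^2\int_0^\infty d\ell\int\frac{d^2\theta}{4\pi}\int d^2y\int_0^\infty d\tau\;\hat G_R(\mathbf y,\tau)\,\partial_\tau e^{-\Omega}.\tag{10}$$

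Gluons softer than $q_*$ are static and do not resolve the pair, so they cancel in $\Omega$. Harder gluons damp each line separately, at the rate
$$\eta=\frac{g^2NT}{4\pi}\ln\frac m{q_*}\simeq\frac{g^2NT}{12\pi}L.\tag{11}$$
Thus $\Omega=2\eta\ell-g^2N\int dz\,\hat G_S$, where the second term now contains only $q\sim q_*$. That term is of order $g^2T\ell\sim1/L$, and we expand in it, using $\partial_\tau\hat G_S=-T\hat G_R$.

The first order vanishes, because the $\boldsymbol\theta$ integral projects onto $G_R(q=0)=0$. The second order is
$$\frac{\delta\sigma}{\sigma}=-\frac{m^2g^4N^2T}{2\pi}\int d\ell\,e^{-2\eta\ell}\int_0^\ell dz\,dz'\int d\tau\,d^2\theta\,d^2y\;
\hat G_R(\mathbf y,\tau)\,\hat G_R(\mathbf y+\boldsymbol\theta z,\tau+2z)\,\hat G_S(\mathbf y+\boldsymbol\theta z',\tau+2z').$$
The $\mathbf y$ and $\boldsymbol\theta$ integrals force the three momenta to be $\mathbf p(z-z')$, $\mathbf pz'$ and $-\mathbf pz$, and leave the measure $d^2p/(2\pi)^2$. The $\tau$ integral is elementary, and
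$$\frac{\delta\sigma}{\sigma}=-\frac{(g^2NT)^2}{\pi^3}\int_0^\infty d\ell\,e^{-2\eta\ell}\int_0^\ell dz\,dz'\,
\frac{|z-z'|\,z'}{z^2\,(|z-z'|^3+z^3+z'^3)}\int_0^\infty\frac{dp}{p^2}\,e^{-2cp^3zz'(z^2+z'^2)} .\tag{12}$$

With the scaleless term removed, $\int dp\,p^{-2}e^{-Kp^3}=-\Gamma(\tfrac23)K^{1/3}$. Let $u$ be the ratio of the smaller of $z,z'$ to the larger. The integral over the larger gives $3\ell^{1/3}$, and the $\ell$ integral then gives $\Gamma(\tfrac13)(2\eta)^{-4/3}$. Since $\Gamma(\tfrac13)\Gamma(\tfrac23)=2\pi/\sqrt3$,
$$\frac{\delta\sigma}{\sigma}=\frac{2\,(g^2NT)^2}{\sqrt3\,\pi^2}\,\frac{(2c)^{1/3}}{(2\eta)^{4/3}}\,J,\tag{13}$$
$$J={\rm f.p.}\!\int_0^1\frac{du}{u^{5/3}}\,\frac{(1-u)(1+u^3)(1+u^2)^{1/3}}{2-3u+3u^2}\simeq-0.430 .\tag{14}$$

Here f.p. denotes the finite part. At $u\to0$ two gluons become hard and the third becomes soft. The power divergence there is the overlap with the leading-order collision term, which is already contained in $\Gamma_0$. No term $du/u$ occurs, so the finite part involves no subtraction scale.

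Inserting (5) and (11), and using $\delta\Gamma/\Gamma=-\delta\sigma/\sigma$, we obtain the first correction in (3), with
$$c_1=-\frac{4\cdot6^{4/3}}{\sqrt3\,\pi}\,J\simeq3.45 .\tag{15}$$

**The scale $gT$.** We first determine the form of the correction. Let $\boldsymbol\Phi$ be the slow part of $\boldsymbol\phi$. In the slow background define $\Psi_v=P_v(\mathbf v\cdot\boldsymbol\Phi)$ and $\tilde\Psi_v=P_v^\dagger(\mathbf v\cdot\boldsymbol\Phi)$. By the resolvent identity, $\boldsymbol\Phi$ enters the action for fluctuations with $q\sim m$ only through local insertions of $\boldsymbol\Phi$, $\Psi$ and $\tilde\Psi$.

Their loop can therefore be expanded in covariant derivatives. The exception is the contribution of propagating plasmons, which supplies further straight lines.

The leading term, $\tilde\Psi_vC(\mathbf v,\mathbf v')\Psi_{v'}$, is Bödeker's collision operator. The next terms are
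$$\tilde\Psi_v\,\mathbf V(\mathbf v,\mathbf v')\cdot\mathbf D\,\Psi_{v'},\qquad
\tilde\Psi_v\,\mathbf v\cdot\boldsymbol\Phi,\qquad \mathbf v\cdot\boldsymbol\Phi\,\Psi_v .$$
Rotations and parity require $\mathbf V$ to be a combination of $\mathbf v$ and $\mathbf v'$. In any static background we have $\mathbf v\cdot\mathbf D\,\Psi_v=\mathbf v\cdot\boldsymbol\Phi=-\mathbf v\cdot\mathbf D\,\tilde\Psi_v$. Each of these terms therefore collapses to a single line. Together with the plasmons, they replace $m^2$ in (4) by $m^2+\delta m^2$.

Further terms are suppressed by $k/m$ or $\omega/k$, where $(\omega,\mathbf k)$ is the slow momentum. The two-loop correction to $C$, renormalized at the scale $m$, changes $\gamma$ by $O(g^2T\xi)$ with no large logarithm. It affects $\Gamma$ only at relative order $\xi/L$. So we need only $\delta m^2$, which can be read off from the $1/k$ term of the one-loop conductivity.

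We work in background Coulomb gauge with loop momentum $(\varepsilon,\mathbf q)$, and put
$$x=\varepsilon/q,\qquad v=(1,\mathbf v),\qquad h=(\varepsilon-\mathbf v\cdot\mathbf q+i0)^{-1}.$$
The retarded propagator $G$ is a symmetric matrix with inverse
$$G^{-1}=K-m^2\varepsilon\langle h\,vv^T\rangle_v=R+\tfrac i2\langle\Sigma_v\rangle_v,\qquad
\Sigma_v=2\pi m^2\varepsilon\,\delta(\varepsilon-\mathbf v\cdot\mathbf q)\,vv^T .$$
Here $K$ is the tree-level operator, including the Debye mass of $A_0$, and $R$ is real. The exchange amplitude is
$$t_{vv'}=v^TGv'=t_L+t_T\,\frac{\mathbf v\cdot\mathbf v'-(\mathbf v\cdot\hat{\mathbf q})(\mathbf v'\cdot\hat{\mathbf q})}{1-x^2},\tag{16}$$
$$t_L=\frac1{q^2+m^2a},\quad t_T=\frac{-1}{q^2+m^2b},\quad
a=1-\frac x2\ln\frac{x+1}{x-1},\quad b=\frac1{2(1-x^2)}-\frac a2,$$
with $x\to x+i0$.

On continuing the frequency sum, one obtains terms with two retarded or two advanced propagators, and a mixed term. At first order in $\omega$ the unmixed terms have no $1/k$ part. Their only singularity in $\mathbf k$ comes from an insertion of $\omega\,\mathbf v\cdot\mathbf A/\mathbf v\cdot\mathbf k$. Its coefficient at $\mathbf k=0$ is the derivative of a loop with respect to a constant gauge potential, which is a total derivative in $\mathbf q$.

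The mixed term carries the derivative of the Bose function, $-n'(\varepsilon)\simeq T/\varepsilon^2$. For a direction 1 perpendicular to $\mathbf k$, the bubble and tadpole diagrams give
$$\delta\sigma_{11}(\mathbf k)=g^2NT\int_0^\infty\frac{d\varepsilon}{\varepsilon^2}\int\frac{d^3q}{(2\pi)^3}\,\frac{{\rm Re}\,F}{2\pi},\tag{17}$$
$$F={\rm tr}[\Lambda G_+\Lambda G_-^*]+m^2\varepsilon\big\langle v_1^2\,h_+h_-^*\,(h_+t_{vv+}+h_-^*t_{vv-}^*)\big\rangle_v ,$$
$$\Lambda=-\partial K/\partial q_1+m^2\varepsilon\langle v_1h_+h_-^*\,vv^T\rangle_v .$$
The subscripts $\pm$ mean $\mathbf q\pm\mathbf k/2$. We have dropped terms of $\Lambda$ that are explicitly of order $k$. The ghosts are instantaneous and do not contribute.

Now $P_v=(i\mathbf v\cdot\mathbf k+0)^{-1}$. Writing $\delta=\delta(\varepsilon-\mathbf v\cdot\mathbf q)$, partial fractions give
$$h_+h_-^*=-iP_v(h_-^*-h_+)=2\pi\delta\,P_v+{\rm Re}\,h^2+O(k),$$
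$$h_+^2h_-^*=-2\pi i\delta P_v^2-\pi\delta'P_v+O(1),\qquad h_+h_-^{*2}=2\pi i\delta P_v^2-\pi\delta'P_v+O(1).$$
In particular $\Lambda=\langle v_1P_v\Sigma_v\rangle_v-\partial R/\partial q_1+O(k)$.

The terms of order $1/k^2$ in (17) reproduce the collision kernel of Arnold and Yaffe [6], including its normalization. After averaging over $\hat{\mathbf q}$, the terms of order $1/k$ take the form $F=2\pi\mathcal N\langle v_1^2P_v\rangle_v$, so that
$$\delta m^2=g^2NT\int_0^\infty\frac{d\varepsilon}{\varepsilon^2}\int\frac{d^3q}{(2\pi)^3}\,\mathcal N .\tag{18}$$

For $x>1$ only the plasmon poles $\varepsilon_n(q)$ contribute. Each gives $\mathcal N=|d\varepsilon_n/dq|\,\delta(\varepsilon-\varepsilon_n)$, which is the group-velocity weight found by Arnold [15].

For $x<1$ there are three pieces. With $\partial_v=\mathbf v\cdot\partial/\partial\mathbf q$, they are
$$\begin{aligned}
\mathcal N_1&=\frac1{2\pi}\big\langle{\rm tr}[(\partial_v\Sigma_v)\,{\rm Re}\,G-\Sigma_v\,\partial_v{\rm Re}\,G]\big\rangle_v,\\
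\mathcal N_2&=-\frac1\pi\big\langle{\rm Re}\,{\rm tr}[\Sigma_vG(\partial_vR)G^*]\big\rangle_v,\\
\mathcal N_3&=\frac1{2\pi}\Big\langle\frac{\mathbf v\cdot\mathbf v'}{1+\mathbf v\cdot\mathbf v'}\,{\rm Im}\,{\rm tr}[\Sigma_v(\partial_vG+\partial_{v'}G)\Sigma_{v'}G^*]\Big\rangle_{vv'} .
\end{aligned}$$
The first comes from the tadpole, and the second from the bubble with one factor $P_v$.

The third comes from expanding $t_+t_-^*=|t|^2+i\mathbf k\cdot\mathbf Y+\dots$ in the bubble with two such factors, where $\mathbf Y={\rm Im}(t^*\partial t/\partial\mathbf q)$. By symmetry, the average of $\mathbf Y$ over $\hat{\mathbf q}$ points along $\mathbf v+\mathbf v'$. We project onto this direction and use
$$i\mathbf k\cdot(\mathbf v+\mathbf v')P_vP_{v'}=P_v+P_{v'} .$$
In the term with $P_v$, the factor $v_1'$ then averages to $(\mathbf v\cdot\mathbf v')v_1$.

Split the weight in $\mathcal N_3$ as $1-1/(1+\mathbf v\cdot\mathbf v')$, and let $\Sigma=\langle\Sigma_v\rangle_v$. Since $G^{-1}G^*=1+i\Sigma G^*$,
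$$(\partial_vG)(1+i\Sigma G^*)=-G\big(\partial_vR+\tfrac i2\partial_v\Sigma\big)G^* .$$
Multiply by $\Sigma_v$ and take the real part of the trace. The term with $\partial_v\Sigma$ is imaginary and drops out. It follows that $\mathcal N_2$ and the first part of $\mathcal N_3$ add up to $\pi^{-1}\langle{\rm tr}\,\Sigma_v\partial_v{\rm Re}\,G\rangle_v$.

Adding $\mathcal N_1$ gives the total derivative $(2\pi)^{-1}\langle\partial_v{\rm tr}[\Sigma_v{\rm Re}\,G]\rangle_v$, which integrates to zero. What remains is
$$\mathcal N=-2\pi m^4\varepsilon^2\Big\langle\delta(\varepsilon-\mathbf v\cdot\mathbf q)\,\delta(\varepsilon-\mathbf v'\cdot\mathbf q)\,\frac{{\rm Im}[t^*(\partial_v+\partial_{v'})t]}{1+\mathbf v\cdot\mathbf v'}\Big\rangle_{vv'} .\tag{19}$$

The delta functions give $1/4q^2$ and leave the relative azimuth $\chi$. From here on a prime on a function of $q$ means $\partial/\partial q$ at fixed $\varepsilon$. From (16), $t=t_L+t_T\cos\chi$ and
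$$(\partial_v+\partial_{v'})t=2x\Big[t_L'+t_T'\cos\chi-\frac{t_T}q\Big(1+\frac{1+x^2}{1-x^2}\cos\chi\Big)\Big].$$
The azimuthal averages are
$$\int_0^{2\pi}\frac{d\chi}{2\pi}\,\frac{2x\cos n\chi}{1+x^2+(1-x^2)\cos\chi}=r^n,\qquad r=\frac{x-1}{x+1}.$$
Using also $1+r(1+x^2)/(1-x^2)=-qr'$, we find
$$\mathcal N=-\frac{\pi m^4x^2}2\,{\rm Im}\Big[t_L^*t_L'+t_L^*(rt_T)'+rt_T^*t_L'+\frac{1+r^2}2\,t_T^*t_T'\Big].\tag{20}$$

Introduce the phases $\delta_L=\arg(q^2+m^2a)$ and $\delta_T=-\arg(q^2+m^2b)$, and note that ${\rm Im}\,a=\pi x/2$ and ${\rm Im}\,b=-\pi x/4$. The mixed terms can be integrated by parts, since $q^2x^2$ is constant at fixed $\varepsilon$. Then
$$\mathcal N=\frac2\pi\sin^2\!\delta_L\;\delta_L'-\frac4\pi(1+r^2)\sin^2\!\delta_T\;\delta_T'+\pi m^4x^2r\,{\rm Im}(t_L^{*\prime}t_T).\tag{21}$$
Phase derivatives of this kind are familiar from nonlocal corrections to the Boltzmann equation [16], and the weight $\sin^2\delta$ from the generalized Beth-Uhlenbeck formula [17].

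The Appendix carries out the $q$ integrals and treats the neighborhood of the light cone. The outcome is
$$\frac{\delta m^2}{m^2}=\frac{\xi D}{2\pi^2},\qquad D=-4I_T-2I_L-2K_L+8K_T+\frac{\pi^2}2K_X\simeq-20.4,\tag{22}$$
with the five integrals defined in (25)–(28). Combining (22) with (7) and (8) gives
$$c_2=-\frac{D}{2\pi^2}-\frac5{48\pi}\simeq1.00 .\tag{23}$$

**The overlap of the two regions.** For $q\ll m$ we have $r\to-1$ and $\tan\delta_T=\varepsilon/\lambda$. Equation (21) reduces to $\mathcal N=(24/\pi q)\sin^3\delta_T\cos\delta_T$, and the $\varepsilon$ integral gives
$$\frac{\delta m^2}{m^2}\to\frac{3g^2NT}{2\pi^2}\int\frac{dq}{q^2}.\tag{24}$$

The same term must appear in (12) when $z\ll z'$. Let $q=p(z'-z/2)$ be the mean momentum of the two harder gluons. The integrand in $z$, $z'$ and $p$ becomes
$$\frac{dq}{q^2}\,\frac{e^{-2\lambda z}}{2z^2}\Big(1-\frac{3\lambda z^2}{z'}+\dots\Big).$$
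The first term belongs to the leading-order collision operator. We integrate the second over $z$, over $1/\lambda<z'<1/\eta$, and over $\ell$. The result is
$$\frac{\delta\sigma}{\sigma}\to\frac{3g^2NT}{2\pi^2}\int\frac{dq}{q^2}\ \cdot\ \frac{g^2NT}{4\pi\eta}\ln\frac\lambda\eta .$$

As $q$ approaches $m$, the fold opens to an angle of order one. Then $\eta$ becomes $\gamma$, $\lambda$ becomes of order $m$, and the last factor tends to 1. The one-loop result (24) is thus recovered, with its sign and coefficient, from a two-loop calculation in position space. In this limit the check also confirms that $\delta m^2$ multiplies the full logarithm in $\sigma$.

## 4 Discussion

The leading power correction to the sphaleron rate is of order $g^{2/3}$ and increases the rate. It arises because two particles moving in opposite directions pass the same points at different times. They therefore probe the relaxation of the magnetic field over a color coherence time. The effect is lost when $\partial_t$ is dropped from $P_v$, as in the low-frequency effective theory used to derive (2). That step is harmless at leading power in $g$.

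The electroweak theory also contains a Higgs doublet, with a thermal mass $m_H$ of order $gT$ far above the crossover. Its soft modes leave $c_1$ unchanged. They add one pole to (18), with $g^2N$ replaced by $g^2$ and $\varepsilon^2=q^2+m_H^2$. This gives $\delta m^2=-g^2Tm_H/\pi^2$. They also multiply $g_M^2$ by $1-g^2T/48\pi m_H$. The right side of (3) therefore gains the term
$$\frac{g^2T\,m_H}{\pi^2m^2}-\frac{5g^2T}{48\pi m_H}.$$

In the classical lattice theory of [1], $m^2$ is inversely proportional to the lattice spacing. We therefore expect relative corrections that scale as the powers $1/3$ and $1/2$ of the spacing, ahead of the linear correction fitted in [3]. Their coefficients depend on the anisotropic lattice dispersion relation, and we have not calculated them.

Equation (3) is an asymptotic statement. The higher terms of the logarithmic series for $\Gamma_0$ are parametrically larger than any power correction, and we have not calculated them. As in an operator product expansion, the power terms are separated from that series by dimensional regularization.

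In the standard model $\xi\approx1$, so (3) does not provide a new numerical value for the electroweak rate. It does show that the power corrections have coefficients of order one. A numerical value that includes them will require their logarithmic corrections as well.

## Appendix

**Momentum integrals.** Set $m=1$, so that $D=\int d\varepsilon\,\varepsilon^{-2}\int dq\,q^2\mathcal N$. We temporarily restrict $\varepsilon$ to be less than a large value $E$.

On a plasmon branch let $u=q/\varepsilon$. Integration by parts gives $\int d\varepsilon\,q^2/\varepsilon^2=E-2\int_0^1q\,du$. The longitudinal branch and the two transverse branches thus contribute $3E-2I_L-4I_T$, where
$$I_{L,T}=\int_0^1q_{L,T}\,du,\qquad q_L^2=\frac{{\rm artanh}\,u}u-1,\qquad q_T^2=\frac{u^2}{2(1-u^2)}-\frac{q_L^2}2 .\tag{25}$$
The transverse term $2E$ is scaleless. It belongs to the hard contribution $m^2$.

The first two terms of (21) have the form $w(x)f(\delta)'$, with $f=(\delta-\sin\delta\cos\delta)/2$. Integrating by parts in $q$ turns such a term into
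$$-E\,w(1)f\big|_{x=1}-\int_0^1\frac{dx}{x^2}\Big(2w-x\frac{dw}{dx}\Big)\int_0^\infty dq\,f ,$$
where the last integral is taken at fixed $x$. At $x=1$ we have $\delta_T=0$ and $\delta_L=\pi$. The boundary term is therefore $-E$, and it cancels the divergence of the longitudinal plasmon.

Next, $\int dq\,\delta_L=\pi\,{\rm Im}\sqrt a$ and $\int dq\,\sin\delta_L\cos\delta_L={\rm Im}\,a\;{\rm Re}(\pi/2\sqrt a)$. Hence $\int dq\,f=\pi|{\rm Im}\sqrt a|^3/2|a|$, and the same formula holds with $b$ in place of $a$. The two terms contribute $-E-2K_L+8K_T$, with
$$K_L=\int_0^1\frac{dx}{x^2}\frac{|{\rm Im}\sqrt a|^3}{|a|},\tag{26}$$
$$K_T={\rm f.p.}\!\int_0^1\frac{dx}{x^2}\,\frac{1+2x+x^3}{(1+x)^3}\,\frac{|{\rm Im}\sqrt b|^3}{|b|}.\tag{27}$$
The integrand of $K_T$ behaves as $\sqrt{\pi/32}\,x^{-3/2}$ at small $x$. This is the power divergence (24). The finite part is obtained by subtracting this term and adding $-\sqrt{\pi/8}$.

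For the last term of (21) we use $x\,da/dx=-2b$, which gives $q\,t_L^{*\prime}=-2(q^2+b^*)/(q^2+a^*)^2$. The $q$ integral is then rational and yields $\pi^2K_X/2$. With $s=\sqrt{a^*}$ and $\zeta=\sqrt b$, both of positive real part,
$$K_X=\int_0^1dx\;r\;{\rm Im}\Big\{\frac1{s^3}\Big[1+\frac{i\pi x}2\,\frac{2s+\zeta}{\zeta(s+\zeta)^2}\Big]\Big\}.\tag{28}$$

**The light cone.** The expansion in $k$ fails for $|\varepsilon-q|\lesssim k$. This matters because the longitudinal plasmon approaches the light cone exponentially fast. Consider the strip $|\varepsilon-q|<\Delta$, with $k\ll\Delta\ll\sqrt{mk}$.

In the strip only $M=1/t_L$ varies rapidly. The velocities responsible lie within an angle of order $\sqrt{\Delta/m}$ of $\hat{\mathbf q}$, so $v_1P_v$ may be replaced by its value $\hat q_1P$ at $\mathbf v=\hat{\mathbf q}$. Without expanding in $k$, the vertex becomes $\Lambda=-i\hat q_1P(M_+-M_-^*)$. The bubble is then
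$$-\hat q_1^2P^2\,\frac{(M_+-M_-^*)^2}{M_+M_-^*}.$$
The $P^2$ part of the tadpole cancels it exactly, and leaves $F=-i\hat q_1^2P\,[\ln(M_+/M_-^*)]'$.

The strip therefore contributes the net change of $\delta_L/\pi$ across it, including the jump at the plasmon pole. The expanded formulas give the same answer. Indeed, the total derivative dropped before (19) equals $(\sin\delta_L\cos\delta_L)'/\pi$ in the strip, and with the first term of (21) it makes $\delta_L'/\pi$. No further contribution arises.

**Numerical values.** The integrals were evaluated by hand. For (25)–(28) we write the integration variable as $\sin^2(\pi\nu/2)$ and apply the five-point Gauss-Legendre rule in $\nu$. The weights below include the Jacobian. The column for $K_T$ lists the subtracted integrand.

| $u$ or $x$ | weight | $I_T$ | $I_L$ | $K_L$ | $K_T$ | $K_X$ |
|---|---|---|---|---|---|---|
| 0.00542 | 0.02732 | 0.0031 | 0.0031 | 0.0026 | −12.32 | −0.1690 |
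| 0.12574 | 0.24927 | 0.0733 | 0.0729 | 0.0613 | −2.241 | −0.4028 |
| 0.50000 | 0.44680 | 0.3426 | 0.3140 | 0.2666 | −0.7347 | −0.1213 |
| 0.87426 | 0.24927 | 1.1615 | 0.7384 | 0.6545 | −0.3798 | −0.0019 |
| 0.99458 | 0.02732 | 6.691 | 1.404 | 1.338 | −0.3159 | 0.0004 |
| weighted sum | | 0.644 | 0.381 | 0.334 | −1.327 | −0.160 |

Thus $K_T\simeq-1.953$ and $D\simeq-20.42$. A second evaluation, with equally spaced points in ${\rm artanh}\,x$ or its square root, gives $-20.41$.

For (14), write the integrand as $u^{-5/3}H(u)$, so that $H(0)=1/2$, and put $u=\nu^3$. Then
$$J=-\frac34+\int_0^1d\nu\;\frac{3\,[H(\nu^3)-\frac12]}{\nu^3}.$$
At $\nu=0,0.1,\dots,1$ the integrand takes the values 0.7500, 0.7494, 0.7449, 0.7323, 0.7050, 0.6505, 0.5404, 0.3129, −0.1268, −0.7903 and −1.5000. Simpson's rule gives 0.320 for the integral, so $J\simeq-0.430$.
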